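\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ind}[1]{\mathbb{I}\{#1\}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\xhdr}[1]{\smallskip\noindent\textbf{#1}}

\title{Non-Exclusive Notifications with Costs and Correlated Drivers:\\ $1-1/e$ Is the Exact Approximation Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{Notification Set Selection} problem, a ride-hailing platform offers each ride to a set of drivers who may decline, and no driver receives two offers. Under the $k$-Accept protocol, the ride goes to the best of the first $k$ drivers who accept. First Acceptance (FA) is the case $k=1$, and Best Acceptance (BA) is the case $k=\infty$. Ekbatani et al.\ (2026) gave a $(1-1/e)$-approximation when notifications are free and drivers decide independently. They asked what happens when notifications are costly or decisions are correlated.

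We determine the approximability of both extensions for FA and for every fixed finite $k$. With arbitrary costs, and with correlation driven by a fixed number of hidden factors, we give a polynomial-time approximation scheme for one rider and a deterministic $(1-1/e-\eps)$-approximation for many riders. These guarantees are multiplicative in welfare net of costs, and they also hold under BA. For every finite $k$, we prove that a ratio of $1-1/e+\eps$ is NP-hard. The hardness holds with independent drivers and one flat fee per notification. It also holds without fees, when all pairs share a single uncertain acceptance rate; on those instances, BA can be optimized exactly in polynomial time. With unrestricted correlation, even one rider with $n$ drivers is NP-hard to approximate within $n^{1-\eps}$ for every finite $k$.
\end{abstract}

\section{Introduction}

Drivers on a ride-hailing platform are free to turn down a trip, and every refusal delays a rider. Platforms respond with \emph{non-exclusive dispatch} (NED), in which one request is shown to several drivers at once. The platform must then divide the available drivers among the waiting riders, and it needs a rule for awarding a ride that several drivers accept. First Acceptance (FA) awards it to the earliest acceptor. Best Acceptance (BA) waits for every answer and picks the acceptor with the highest matching score. The $k$-Accept protocols lie between the two.

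Ekbatani et al.~\cite{E} formalized the resulting optimization problem. They proved it NP-hard, gave a polynomial-time approximation scheme (PTAS) for one rider under FA, and gave a $(1-1/e)$-approximation for many riders under every $k$-Accept protocol. Their paper ends with three directions: bringing hardness and approximation closer together, allowing correlated acceptances, and charging for notifications.

The last two arise readily in practice. A notification uses a driver's attention even if it yields no trip. Decisions become correlated as soon as the platform is unsure how attractive a ride is. Both features also defeat the existing analysis. With costs, net welfare may be a small difference between two large numbers, so a constant fraction of the gross welfare guarantees nothing. With correlation, the FA optimum can be an arbitrarily small fraction of the BA optimum (Remark~\ref{rem:gap}), so no relaxation that bounds both, such as the linear program of~\cite{E}, can certify a constant ratio. This leads to our question:
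\begin{quote}
\emph{What is the best approximation ratio attainable in polynomial time when notifications are costly or acceptances are correlated, and how does it depend on the protocol?}
\end{quote}

\subsection{Our Contributions}

We answer this question exactly for every fixed finite $k$. We model correlation through $J$ hidden factors, given which drivers decide independently. Table~\ref{tab} summarizes the results.

\begin{table}[htb]
\centering\small
\begin{tabular}{lll}
\toprule
Setting & Fixed finite $k$, including FA & BA\\
\midrule
One rider; any costs, fixed $J$ & PTAS & PTAS\\
Any costs, fixed $J$ & exactly $1-1/e$ & at least $1-1/e$\\
Flat fee, independent drivers & exactly $1-1/e$ & at least $1-1/e$\\
No costs, fixed $J$ & exactly $1-1/e$ & above $1-1/e$\\
No costs, one common random rate & exactly $1-1/e$ & solvable exactly\\
No costs, unrestricted $J$ & hard within $n^{1-\eps}$ & at least $1-1/e$ \cite{V}\\
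\bottomrule
\end{tabular}
\caption{Best polynomial-time ratios, up to an arbitrarily small $\eps$ and assuming $\mathrm P\ne\mathrm{NP}$. All rows but the first allow many riders.}
\label{tab}
\end{table}

\xhdr{Single rider: a PTAS for net welfare.} Theorem~\ref{thm:ptas} gives a PTAS under BA and under every fixed $k$. The main obstacle is that an error that is tiny relative to gross welfare can exceed the entire net welfare. We compare a notification set with a random half of itself, and show that the welfare exposed to \emph{contention} is bounded by the optimal \emph{net} welfare. We then show that a constant number of moments determines each driver's winning probability, up to a small fraction of that driver's exposure. A dynamic program tracks these moments for all values of the hidden factors at once.

\xhdr{Multiple riders: $1-1/e$ survives both extensions.} Because the PTAS allows arbitrary costs, it can price the columns of the configuration LP. Standard rounding then yields a deterministic $(1-1/e-\eps)$-approximation (Theorem~\ref{thm:multi}).

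\xhdr{Matching hardness.} For finite $k$, either extension alone makes $1-1/e$ optimal (Theorem~\ref{thm:hard}). We construct a rider with many groups of drivers, such that each group is almost additive on its own and mixing groups gains almost nothing. Such a rider is forced to choose one group, and this choice can encode a hard covering problem. We also show that the number of factors must be restricted (Theorem~\ref{thm:unbounded}).

\xhdr{Best Acceptance is strictly easier.} Without costs, BA admits a ratio above $1-1/e$ for every fixed $J$. It is solvable exactly on the common-rate instances that are hardest for FA (Section~\ref{sec:BA}). Confirming a match early therefore has a computational price, in addition to its price in match quality.

\subsection{Further Related Work}

\xhdr{Notification set selection.} Our starting point is~\cite{E}. El Housni and Hennebelle~\cite{EH} obtain a ratio of $1/2$ when the worst acceptor wins, and also in a multi-round model. Both papers assume independent acceptances and free notifications. Cominetti et al.~\cite{C} gave an earlier PTAS for a last-minute offer problem analogous to single-rider FA.

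\xhdr{Assortment optimization.} Approximation schemes are known for expected revenue under the click-based logit model~\cite{AFSZ} and under independent utilities~\cite{B}. Product costs have been studied under the logit model~\cite{KM}. Describing a sum of independent indicators by a few moments is an idea of Daskalakis and Papadimitriou~\cite{DP}; here we need a relative error bound in place of a total variation bound. Our reduction for unrestricted correlation adapts the independent set reductions of~\cite{AFLS,DGZ}.

\xhdr{Welfare maximization.} For XOS valuations, which are maxima of additive functions, $1-1/e$ is known to be the right ratio~\cite{DNS,DS,F09}. We take the rounding from this literature, and the use of approximate pricing from~\cite{FGMS}. The covering problem behind our hardness result comes from~\cite{F98,FHKS,KLMM}. The new step is that $k$-Accept valuations, despite their special form, can express those hard instances.

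\subsection{Organization}

Section~\ref{sec:prelim} sets up the model. Sections~\ref{sec:single} and~\ref{sec:multi} give the algorithms, Section~\ref{sec:hard} proves the hardness results, and Section~\ref{sec:BA} treats BA. Two proofs are deferred to the appendix.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Riders, drivers, and match primitives.} There are $m$ riders and a set $\D=[n]$ of drivers. A pair $(r,d)$ has a score $w_{r,d}\in[0,1]$, earned if the pair is matched. It also has a cost $c_{r,d}\ge0$, paid if $d$ is notified about $r$. All input numbers are rational.

\begin{definition}[$J$-factor acceptances]
Each pair has a loading vector $p_{r,d}\in\mathbb R_{\ge0}^J$. Each rider has a random shock $\theta_r\in\mathbb R_{\ge0}^J$, whose finite distribution is listed in the input. Given $\theta_r$, drivers notified about $r$ accept independently, with probabilities $\langle p_{r,d},\theta_r\rangle\le1$. The platform does not observe the shocks.
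\end{definition}

Independent acceptance is the case $J=1$ and $\theta_r\equiv1$. A random scalar $\theta_r$ models uncertainty about a ride's appeal. Taking $\theta_r$ to be a random coordinate vector gives any mixture of $J$ product distributions. Shocks of different riders may be dependent, since our objective is a sum of expectations.

\paragraph{Protocols.} As in~\cite{E}, acceptors respond in uniformly random order. For $k\in\{1,2,\dots\}\cup\{\infty\}$, the $k$-Accept protocol selects the highest-scoring driver among the first $k$ acceptors, or among all acceptors if there are fewer than $k$. Ties are broken by a fixed order.

\paragraph{Platform's net welfare problem.} Let $\pi_{r,d}(S)$ be the probability that $d$ wins when the set $S$ is notified about $r$. The net value of $S$ is
\[
G_r(S):=\sum_{d\in S}\bigl(w_{r,d}\,\pi_{r,d}(S)-c_{r,d}\bigr).
\]
The platform chooses disjoint sets $S_1,\dots,S_m$ to maximize $\sum_rG_r(S_r)$. We write $\OPT\ge0$ for the maximum. Although $G_r$ may be negative, non-monotone and non-submodular, it has the following property.

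\begin{lemma}[Passing to a subset]\label{lem:subset}
If $T\subseteq S$, then $G_r(T)\ge\sum_{d\in T}\bigl(w_{r,d}\,\pi_{r,d}(S)-c_{r,d}\bigr)$.
\end{lemma}

\begin{proof}
Use the same acceptances and response order for both sets. If $d\in T$ wins under $S$, then $d$ is among the first $k$ acceptors in $T$. The score earned under $T$ is then at least $w_{r,d}$. In every other outcome it is nonnegative. Take expectations and subtract the costs.
\end{proof}

\section{Single-Rider NED Notifications}\label{sec:single}

We fix a rider and drop the index $r$. Number the drivers so that $w_1\ge\dots\ge w_n$, with ties going to the smaller index. Let $G^*:=\max_SG(S)$.

Let $X_d$ indicate that $d$ accepts. For $d\in S$, let $a_d$ and $b_d$ count the acceptors in $S$ with smaller and larger index, respectively. Then
\begin{equation}\label{eq:psi}
\pi_d(S)=\E[X_d\,\psi(a_d,b_d)],\qquad
\psi(a,b):=\begin{cases}\Ind{a=0},&a+b<k,\\[2pt] \binom{b}{k-1}\big/\binom{a+b+1}{k},&a+b\ge k.\end{cases}
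\end{equation}
Given $\theta$, the variables $X_d,a_d,b_d$ are independent, and their laws can be found by convolution. Hence $\pi_d(S)$ is computable exactly in polynomial time.

Our algorithm summarizes a set $A$ by the polynomial $P_A(\theta):=\prod_{d\in A}(1+\langle p_d,\theta\rangle)$. If $N_A$ is the number of acceptors in $A$, then the degree-$i$ part of $P_A$ equals $\E[\binom{N_A}{i}\mid\theta]$. Fix an integer $H$ and a rational $\delta\in(0,1]$. For a polynomial $\sigma$ with nonnegative coefficients, define $\sigma\oplus d$ as follows: multiply by $1+\langle p_d,\theta\rangle$, delete all terms of degree above $H$, and round each nonzero coefficient up to an integer power of $1+\delta/(2n)$. Starting from the polynomial $1$ and adding the drivers of $A$ in increasing order gives the \emph{left sketch} of $A$. Adding them in decreasing order gives its \emph{right sketch}.

\medskip
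\noindent\fbox{\parbox{0.97\textwidth}{
\textbf{Algorithm 1: Single-rider approximation}
\begin{enumerate}
\item For $d=0,\dots,n$, list the set $L_d$ of left sketches of subsets of $\{1,\dots,d\}$ and the set $R_d$ of right sketches of subsets of $\{d+1,\dots,n\}$. Store one such subset as the representative of each entry.
\item Create a node $(d,\sigma,\tau)$ in layer $d$ for every $\sigma\in L_d$ and $\tau\in R_d$.
\item For every $d\in[n]$, $\sigma\in L_{d-1}$ and $\tau\in R_d$, with representatives $A$ and $B$, create:
\begin{itemize}
\item a \emph{skip} arc $(d-1,\sigma,\tau)\to(d,\sigma,\tau)$ of length $0$;
\item a \emph{take} arc $(d-1,\sigma,\tau\oplus d)\to(d,\sigma\oplus d,\tau)$ of length $w_d\,\pi_d(A\cup\{d\}\cup B)-c_d$.
\end{itemize}
\item Return the set $\hat S$ of drivers taken on a longest path from layer $0$ to layer $n$.
\end{enumerate}}}
\medskip

\begin{theorem}[PTAS for net welfare]\label{thm:ptas}
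Fix $k\in\{1,2,\dots\}\cup\{\infty\}$, $J\ge1$ and $\eps\in(0,1)$. For suitable constants $H$ and $\delta$, Algorithm~1 runs in polynomial time and returns $\hat S$ with $G(\hat S)\ge(1-\eps)G^*$.
\end{theorem}

The analysis uses two lemmas. Both involve the following measure of a driver's exposure to contention, which vanishes exactly when an accepting driver is certain to win:
\[
\varphi(a,b):=\frac{2^{-k}\,\Ind{a\ge1\text{ or }b\ge k}}{a+b+1}\quad\text{for }k<\infty,
\qquad
\varphi(a,b):=2^{-a}\,\Ind{a\ge1}\quad\text{for }k=\infty.
\]
The first lemma bounds total exposure in terms of net welfare, however large the costs are.

\begin{lemma}[Net welfare bounds contention]\label{lem:half}
For every $S\subseteq\D$,
\[
\sum_{d\in S}w_d\,\E[X_d\,\varphi(a_d,b_d)]\le2G^*-G(S).
\]
\end{lemma}

\begin{proof}
Let $f(A)$ be the expected winning score when the set of acceptors is $A$. Let $S'$ contain each driver of $S$ independently with probability $1/2$. We claim that, for each realization $A\subseteq S$ of the acceptors,
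\begin{equation}\label{eq:gain}
2\,\E_{S'}[f(A\cap S')]-f(A)\ \ge\ \sum_{d\in A}w_d\,\varphi(a_d,b_d).
\end{equation}

Suppose first that $|A|\le k$, which always holds under BA. On subsets of $A$, the function $f$ is the maximum score. Driver $d$ is the top driver of $A\cap S'$ with probability $2^{-a_d-1}$. The left side of \eqref{eq:gain} is therefore $\sum_{d\in A}w_d2^{-a_d}\Ind{a_d\ge1}$. Since $a_d,b_d<k$, the claim follows.

Now suppose that $|A|>k$. Let $f_j$ be the expected maximum score of a uniformly random $j$-subset of $A$, with $f_0=0$. Then $f(A)=f_k\ge f_1$. Also $f_j\ge(j/k)f_k$ for $j\le k$, because a random $j$-subset of a $k$-set contains its top driver with probability $j/k$. Let $Z:=|A\cap S'|$. Given $Z$, the protocol compares a uniformly random subset of $A$ of size $\min\{Z,k\}$. Since $Z$ dominates $\mathrm{Bin}(k+1,1/2)$,
\[
\E[\min\{Z,k\}]\ \ge\ \frac{k+1}2-2^{-k-1}\ \ge\ \frac k2+\frac14 .
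\]
The left side of \eqref{eq:gain} is thus at least $f_k/(2k)\ge2^{-k}f_1=2^{-k}\sum_{d\in A}w_d/|A|$. This proves the claim.

Finally, average \eqref{eq:gain} over $A$. Twice the expected cost of $S'$ equals the cost of $S$. The left side therefore averages to $2\E[G(S')]-G(S)\le2G^*-G(S)$.
\end{proof}

Call a finite sum of independent Bernoulli variables a \emph{count}. Two counts $a,a'$ are \emph{$(H,\delta)$-close} if, for every $i\le H$, each of $\E\binom ai$ and $\E\binom{a'}i$ is at most $1+\delta$ times the other. The second lemma, proved in Appendix~\ref{app:moments}, bounds the effect of replacing counts by close ones.

\begin{lemma}[Moments determine winning probabilities]\label{lem:moments}
For every $k\in\{1,2,\dots\}\cup\{\infty\}$ and $\eta>0$, there are $H$ and $\delta>0$ with the following property. Let $(a,b)$ and $(a',b')$ each be a pair of independent counts. If $a,a'$ are $(H,\delta)$-close and so are $b,b'$, then
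\[
\bigl|\E\psi(a,b)-\E\psi(a',b')\bigr|\le\eta\,\E\varphi(a,b).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:ptas}]
Take $H$ and $\delta$ from Lemma~\ref{lem:moments} with $\eta=\eps/3$.

\emph{Step 1: paths are sets.} We have $L_0=R_n=\{1\}$. Consider a path from layer $0$ to layer $n$ that takes the set $S$. Reading it forward and backward shows that its node in layer $d$ carries the left sketch of $S\cap\{1,\dots,d\}$ and the right sketch of $S\cap\{d+1,\dots,n\}$. Conversely, these nodes form a path for every $S$. Let $\hat G(S)$ be its length.

\emph{Step 2: lengths are accurate.} All coefficients are nonnegative, and a sketch is rounded at most $n$ times. In degrees up to $H$, each coefficient of a sketch of $A$ is therefore at least the coefficient of $P_A$, and exceeds it by a factor of at most $(1+\delta/(2n))^n\le1+\delta$. Since $\theta\ge0$, two sets with the same sketch have $(H,\delta)$-close counts given \emph{any} value of $\theta$.

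Apply Lemma~\ref{lem:moments} conditionally on $\theta$, multiply by $w_d\langle p_d,\theta\rangle$, and average. The take arc of $d\in S$ then differs from $w_d\pi_d(S)-c_d$ by at most $\eta w_d\E[X_d\varphi(a_d,b_d)]$. By Lemma~\ref{lem:half},
\begin{equation}\label{eq:err}
|\hat G(S)-G(S)|\le\eta\,\bigl(2G^*-G(S)\bigr)\qquad\text{for every }S.
\end{equation}

\emph{Step 3: the guarantee.} Applying \eqref{eq:err} to an optimal set $S^*$ and to $\hat S$ gives
\[
(1-\eta)G^*\le\hat G(S^*)\le\hat G(\hat S)\le(1-\eta)G(\hat S)+2\eta G^*.
\]
Hence $G(\hat S)\ge(1-3\eta)G^*$.

\emph{Step 4: running time.} A sketch has at most $\binom{H+J}{J}$ coefficients, which is a constant. The logarithm of each nonzero coefficient is bounded in absolute value by a polynomial in the input length. Each coefficient therefore takes polynomially many values, and there are polynomially many sketches. The lists follow from $L_d=L_{d-1}\cup(L_{d-1}\oplus d)$ and $R_{d-1}=R_d\cup(R_d\oplus d)$. The graph is acyclic and has polynomial size.
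\end{proof}

\section{Multi-Rider NED Notifications}\label{sec:multi}

\begin{theorem}[Deterministic approximation]\label{thm:multi}
Fix $k\in\{1,2,\dots\}\cup\{\infty\}$, $J\ge1$ and $\eps>0$. With arbitrary nonnegative costs and $J$-factor acceptances, a deterministic polynomial-time algorithm finds disjoint notification sets of net welfare at least $(1-1/e-\eps)\OPT$.
\end{theorem}

\subsection{The Configuration Linear Program}

We use the relaxation
\[
\LP:=\max_{y\ge0}\Bigl\{\sum_{r,S}G_r(S)\,y_{r,S}\ :\ \sum_Sy_{r,S}\le1\ \ \forall r,\quad\sum_r\sum_{S\ni d}y_{r,S}\le1\ \ \forall d\Bigr\}\ \ge\ \OPT .
\]
Its dual minimizes $\sum_ru_r+\sum_d\lambda_d$ over $u,\lambda\ge0$, subject to $u_r\ge G_r(S)-\sum_{d\in S}\lambda_d$ for all $r$ and $S$.

\begin{lemma}[Solving the relaxation]\label{lem:lp}
For fixed $k$, $J$ and $\eta\in(0,1)$, one can find in polynomial time a feasible $y$ with polynomial support and value at least $(1-\eta)^2\LP$.
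\end{lemma}

\begin{proof}
Let $v:=\max_{r,d}G_r(\{d\})$, so that $G_r(S)\le|S|v$. If $v\le0$, return $y=0$. Otherwise $v\le\LP\le nv$.

For a guess $B$, run the ellipsoid method on the dual constraints together with $\sum_ru_r+\sum_d\lambda_d\le B$. At a point $(u,\lambda)$, first check this constraint and nonnegativity. Then run Algorithm~1 for each rider, with costs $c_{r,d}+\lambda_d$ and accuracy $\eta$, and check the constraint of the returned set.

If no violation is found, then $(u/(1-\eta),\lambda)$ is dual feasible, and so $B\ge(1-\eta)\LP$. For $B<(1-\eta)\LP$, the method must therefore end with a polynomial-size infeasible system. By duality, the primal restricted to the sets in this system has value greater than $B$, and we solve it exactly. A geometric grid of polynomially many guesses contains a $B$ in $[(1-\eta)^2\LP,(1-\eta)\LP)$. We return the best solution found.
\end{proof}

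\subsection{Rounding and Derandomization}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Take $y$ from Lemma~\ref{lem:lp} with $\eta=\eps/2$, assuming $\eps<1$. Each rider independently draws a set $S_r$, equal to $S$ with probability $y_{r,S}$ and empty with the remaining probability. Define the bid
\[
z_{r,d}:=\max\{0,\ w_{r,d}\pi_{r,d}(S_r)-c_{r,d}\}\quad\text{for }d\in S_r,
\]
and $z_{r,d}:=0$ otherwise. Assign each driver who receives a positive bid to a highest bidder. By Lemma~\ref{lem:subset}, the net welfare is at least $\Phi:=\sum_d\max_rz_{r,d}$.

Fix $d$ and $t\ge0$, and let $x_r:=\Pr(z_{r,d}>t)$. Feasibility gives $\sum_rx_r\le1$. Hence
\[
\Pr\bigl(\max_rz_{r,d}>t\bigr)=1-\prod_r(1-x_r)\ge1-e^{-\sum_rx_r}\ge\Bigl(1-\frac1e\Bigr)\sum_rx_r .
\]
Integrating over $t$ and summing over $d$ gives
\[
\E\Phi\ge(1-1/e)\sum_r\E[G_r(S_r)]\ge(1-1/e-\eps)\LP.
\]
The product formula also computes $\E\Phi$ exactly after any of the draws have been fixed. We can therefore fix the draws one rider at a time without decreasing it.
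\end{proof}

\section{Hardness of Approximation}\label{sec:hard}

We now show that Theorem~\ref{thm:multi} is optimal for every finite $k$.

\begin{theorem}[The ratio $1-1/e$ is optimal]\label{thm:hard}
Fix a finite $k$ and $\eps>0$. Approximating $\OPT$ within $1-1/e+\eps$ is NP-hard in each of the following settings.
\begin{enumerate}
\item[(a)] \emph{Flat fee.} Acceptances are independent, acceptance probabilities depend only on the driver, and all notifications have the same cost.
\item[(b)] \emph{Common rate.} There are no costs. There is one random number $\theta$, given which every notified pair accepts independently with probability $\theta$.
\end{enumerate}
\end{theorem}

\subsection{A Rider Who Must Choose One Group}

\begin{lemma}[Mutually exclusive groups]\label{lem:gadget}
Fix positive integers $k,g,s$, a number $\eta\in(0,1)$, and one of the settings (a) and (b). There are sizes $N_1,\dots,N_g$ divisible by $s$, scores $w_1,\dots,w_g\in[0,1]$, a scale $\kappa>0$, and either a fee and probabilities $p_1,\dots,p_g$ in (a) or a law for $\theta$ in (b), with the following property.

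Suppose a rider has disjoint groups $B_1,\dots,B_g$, where $B_j$ consists of $N_j$ drivers of score $w_j$ (and probability $p_j$ in (a)). Suppose all other drivers have score zero for this rider. Then
\[
G(B_j)\ge\kappa(1-\eta)\ \text{ for every }j,
\qquad
G(S)\le\kappa\Bigl(\max_j\frac{|S\cap B_j|}{N_j}+\eta\Bigr)\ \text{ for every }S .
\]
\end{lemma}

\begin{proof}
Fix an integer $\Gamma\ge kg^2/\eta$, and write $x_j:=|S\cap B_j|/N_j$. Drivers of score zero contribute nonpositive terms to $G(S)$, so we bound only the other terms.

\emph{Setting (a).} Define
\[
N_1:=sk\Gamma,\qquad p_j:=\frac1{2\Gamma N_j^2},\qquad N_{j+1}:=\frac{s(k+1)}{p_j^k},\qquad w_j:=\frac{\kappa}{p_j}\Bigl(1+\frac1{N_j}\Bigr),
\]
where $\kappa:=p_g/2$ is also the fee. The sizes increase with $j$, and every score is at most one. Let $\omega_d$ be the probability that $d\in S\cap B_j$ wins, given that $d$ accepts. The term of $d$ in $G(S)$ is
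\begin{equation}\label{eq:term}
\kappa\bigl((1+1/N_j)\,\omega_d-1\bigr)\le\kappa/N_j .
\end{equation}
If $S=B_j$, then $\omega_d\ge1-N_jp_j$. Hence $G(B_j)\ge\kappa(1-(N_j+1)N_jp_j)\ge\kappa(1-1/\Gamma)$.

For general $S$, a group with fewer than $k$ notified drivers contributes at most $\kappa k/N_1\le\kappa/\Gamma$. Let $i$ be the first group with at least $k$ notified drivers, if there is one. It contributes at most $\kappa x_i$. Fix $k$ of its notified drivers, and consider $d\in S\cap B_j$ with $j>i$. Given that $d$ accepts, these $k$ drivers all accept and respond before $d$ with probability $p_i^k/(k+1)\ge1/N_j$. Thus $\omega_d\le1-1/N_j$, and the term \eqref{eq:term} is negative. Altogether, $G(S)\le\kappa(\max_jx_j+g/\Gamma)$.

\emph{Setting (b).} Let $\kappa:=1/\sum_{i=1}^g\Gamma^{2i}$, and define
\[
N_j:=s\Gamma^{3j},\qquad w_j:=\Gamma^{1-2j},\qquad \theta=\theta_i:=\frac1{\Gamma N_i}\ \text{ with probability }\kappa\Gamma^{2i}\quad(i\in[g]).
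\]
At rate $\theta_i$, the expected number of acceptors in $S\cap B_j$ is $x_j\Gamma^{3(j-i)-1}$. We have $G(S)=\kappa\sum_{i,j}T_{ij}$, where
\[
T_{ij}:=\Gamma^{1+2(i-j)}\Pr(\text{the winner is in }B_j\mid\theta=\theta_i).
\]
If $S=B_j$, then $T_{jj}\ge\Gamma(1-e^{-1/\Gamma})\ge1-1/\Gamma$, which gives the lower bound.

Now let $S$ be arbitrary. For $i<j$, bounding the probability by one gives $T_{ij}\le1/\Gamma$. For $i\ge j$, bounding it by the expected number of acceptors gives $T_{ij}\le x_j\Gamma^{j-i}$. So every off-diagonal term is at most $1/\Gamma$, and $T_{jj}\le x_j$.

If every $x_j$ is below $1/\Gamma$, we are done. Otherwise, let $\ell$ be the last index with $x_\ell\ge1/\Gamma$. Then $T_{jj}\le1/\Gamma$ for $j>\ell$. For $j<\ell$, the number $Z$ of acceptors in $S\cap B_\ell$ at rate $\theta_j$ is binomial with mean at least $\Gamma$. A binomial variable satisfies $\E[1/(1+Z)]\le1/\E Z$. An acceptor in $B_j$ is therefore among the first $k$ with probability at most $k/\Gamma$, and $T_{jj}\le k/\Gamma$. Summing gives $G(S)\le\kappa(x_\ell+kg^2/\Gamma)$.
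\end{proof}

\begin{remark}[No constant comparison with BA]\label{rem:gap}
In setting (b), notify all $g$ groups under BA. At rate $\theta_j$, the score is at least $w_j$ whenever someone in $B_j$ accepts. The value is thus at least $g\kappa(1-\eta)$, while the $k$-Accept optimum is at most $\kappa(1+\eta)$. The inequality $\OPT_{\mathrm{FA}}\ge(1-1/e)\OPT_{\mathrm{BA}}$ of~\cite{E} therefore has no constant-factor analogue when the acceptance rate is uncertain.
\end{remark}

\subsection{The Reduction}

We reduce from a covering problem in which the sets must be divided among a constant number of colors. Its hardness is due in essence to~\cite{F98,FHKS,KLMM}. Appendix~\ref{app:cover} derives the exact form that we need.

\begin{lemma}[Colored covering]\label{lem:cover}
For every $\eta>0$ there are integers $g,s$ for which the following problem is NP-hard. Given sets $C_1,\dots,C_m\subseteq\Omega$ of size $s$, with $ms=g|\Omega|$, distinguish between two cases.
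\begin{itemize}
\item \textup{YES:} the sets can be colored with $g$ colors so that each color class partitions $\Omega$.
\item \textup{NO:} under every coloring, $\sum_{j=1}^g|\Omega_j|\le(1-1/e+\eta)ms$, where $\Omega_j$ is the union of the sets of color $j$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Take an instance from Lemma~\ref{lem:cover} and the constants from Lemma~\ref{lem:gadget}. For every color $j$ and element $x\in\Omega$, create $N_j/s$ drivers of type $(j,x)$. In setting (a), they have acceptance probability $p_j$. Create one rider $r$ for each set $C_r$. This rider gives score $w_j$ to drivers of type $(j,x)$ with $x\in C_r$, and score zero to all others. Each rider thus has groups $B_{r,1},\dots,B_{r,g}$ as in Lemma~\ref{lem:gadget}. The construction has polynomial size.

In the YES case, notify $B_{r,j}$ about $r$, where $j$ is the color of $C_r$. These sets are disjoint, so $\OPT\ge\kappa m(1-\eta)$.

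In the NO case, take any disjoint sets $S_1,\dots,S_m$. Give $C_r$ a color $j(r)$ that maximizes $|S_r\cap B_{r,j}|/N_j$. The sets $S_r\cap B_{r,j}$ with $j(r)=j$ are disjoint, and they lie among the $|\Omega_j|N_j/s$ drivers of types $(j,x)$ with $x\in\Omega_j$. Therefore
\[
\sum_rG_r(S_r)\le\kappa\Bigl(\sum_j\frac{|\Omega_j|}s+\eta m\Bigr)\le\kappa m\Bigl(1-\frac1e+2\eta\Bigr).
\]
For small $\eta$, a $(1-1/e+\eps)$-approximation distinguishes the two cases.
\end{proof}

\subsection{Unrestricted Correlation}

Notifying only the best single pair, or nobody, always achieves $\OPT/n$. If the number of factors is unrestricted, little more is possible.

\begin{theorem}[Many factors]\label{thm:unbounded}
Fix a finite $k$ and $\eps>0$. With $J=n$, one rider and no costs, it is NP-hard to approximate $\OPT$ within a factor $n^{1-\eps}$.
\end{theorem}

\begin{proof}
Take a graph on $[n]$ with independence number $\alpha$. Driver $j$ has score $n^{-j}$. Scenario $j\in[n]$ has probability $\kappa n^j$, where $\kappa$ is a normalizing constant. In this scenario, the drivers who accept if notified are exactly $j$ and its neighbors of larger index. Notifying a maximum independent set shows that $\OPT\ge\kappa\alpha$.

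For any $S$ and $j\in S$, let $Z_j$ count the neighbors of $j$ in $S$ of larger index. In scenario $j$, driver $j$ wins with probability at most $k/(1+Z_j)$. In every scenario $j$, any other winner has score at most $n^{-j-1}$. Hence
\[
G(S)\le\kappa\Bigl(1+k\sum_{j\in S}\frac1{1+Z_j}\Bigr).
\]
The vertices of $S$ with $Z_j\le z$ can be properly colored with $z+1$ colors, greedily from the largest index. There are thus at most $(z+1)\alpha$ of them, and the $i$th largest term of the sum is at most $\alpha/i$. It follows that $\alpha\le\OPT/\kappa\le1+k\alpha(1+\ln n)$. Approximating $\alpha$ within $n^{1-\eps/2}$ is NP-hard~\cite{Z}, which proves the theorem.
\end{proof}

\section{Best Acceptance: Improved Guarantees}\label{sec:BA}

Lemma~\ref{lem:gadget} relies on low-scoring drivers taking the first $k$ places. This cannot happen under BA, and both BA improvements of~\cite{E} extend to correlated drivers.

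\begin{proposition}[Exact solution for a common rate]
Suppose that $p_{r,d}=p_r$ does not depend on $d$. Then BA net welfare can be maximized in polynomial time. This includes setting (b) of Theorem~\ref{thm:hard}.
\end{proposition}

\begin{proof}
We use the slot construction of~\cite{E}. Let $\vartheta_r:=\langle p_r,\theta_r\rangle$. The $\ell$th best driver notified about $r$ wins with probability $h_{r,\ell}:=\E[\vartheta_r(1-\vartheta_r)^{\ell-1}]$, which is nonincreasing in $\ell$. Join each driver $d$ to each slot $(r,\ell)$, $\ell\in[n]$, by an edge of weight $h_{r,\ell}w_{r,d}-c_{r,d}$. Any notification sets give a matching of the same value. Conversely, in any matching, moving a rider's drivers to that rider's first slots in score order does not decrease the weight. A maximum-weight matching is therefore optimal.
\end{proof}

\begin{corollary}[Beating $1-1/e$ under BA]
There is an absolute constant $c>0$ such that, for every fixed $J$, BA without costs admits a randomized polynomial-time $(1-1/e+c)$-approximation.
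\end{corollary}

\begin{proof}
Without costs, $G_r(S)=\E[\max_{d\in S}w_{r,d}X_{r,d}]$, where $X_{r,d}$ indicates acceptance. This is an average of monotone submodular functions. For such valuations, Feige and Vondr\'ak~\cite{FV} round a feasible solution of the configuration LP in polynomial time, retaining in expectation a $1-1/e+c_0$ fraction of its value for an absolute $c_0>0$. Apply their rounding to the solution of Lemma~\ref{lem:lp} with $\eta=c_0/4$.
\end{proof}

A recent preprint~\cite{SW} improves the constant of that rounding to $0.64443$.

\section{Conclusion \& Open Problems}

For FA and every fixed finite $k$, the approximation threshold of notification set selection is exactly $1-1/e$ once notifications carry a cost or acceptances share a fixed number of hidden factors. Up to $\eps$, the guarantee of~\cite{E} thus holds in both of the extensions proposed there, and it is optimal in each.

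\xhdr{Future directions \& open problems.} Our results do not determine the threshold when acceptances are independent \emph{and} notifications are free, since the hardness proof needs one of the two extensions. They also leave open the exact threshold for BA. The hard instances use widely separated scales, so better ratios may be possible when shocks have a bounded range or when fees are small relative to expected scores. Finally, the exponent in our running time grows with $k$, $J$ and $1/\eps$, and a faster scheme would be needed in practice.

\appendix
\section{Missing Proofs \& Technical Details}

\subsection{Proof of Lemma~\ref{lem:moments}}\label{app:moments}

Write $\alpha:=\E a$, $\beta:=\E b$ and $\mu:=\alpha+\beta$, and use primes for the second pair. If $k=\infty$, neither $\psi$ nor $\varphi$ depends on its second argument, so we set $b=b'=0$. We always take $\delta\le1/4$ and $H\ge2$, and $H\ge k$ if $k$ is finite.

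\paragraph{Step 1: large means.} We find $M$ and $\delta_0>0$ such that the lemma holds whenever $\mu>M$ and $\delta\le\delta_0$.

Let $k$ be finite. By Bernstein's inequality, $|a-\alpha|$ and $|b-\beta|$ are both at most $\mu^{2/3}$, except with probability $O(e^{-\mu^{1/3}/3})$. Since $\psi,\varphi\in[0,1]$, their formulas give
\[
\E\psi(a,b)=\frac{k\beta^{k-1}}{\mu^k}+o(1/\mu),\qquad\E\varphi(a,b)=\frac{2^{-k}}{\mu}+o(1/\mu),
\]
with $0^0=1$. The error terms are uniform over all counts as $\mu\to\infty$. The same estimates hold for $(a',b')$. The two main terms for $\psi$ agree within a factor $(1+\delta)^{2k}$, and the unprimed one is at most $k/\mu$. Hence
\[
\mu\,|\E\psi(a,b)-\E\psi(a',b')|\le k\bigl((1+\delta)^{2k}-1\bigr)+o(1).
\]
This is at most $\eta\mu\,\E\varphi(a,b)$ for small $\delta$ and large $\mu$.

Let $k=\infty$. Both $\Pr(a=0)$ and $\Pr(a'=0)$ lie in $[0,e^{-4\mu/5}]$. By Jensen's inequality, $\E\varphi(a,b)=\E[2^{-a}]-\Pr(a=0)\ge2^{-\mu}-e^{-\mu}$. Since $\ln2<4/5$, the claim holds for large $\mu$.

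\paragraph{Step 2: the error for bounded means.} Suppose that $\mu\le M$, and first let $k$ be finite. Put $A_i:=\E\binom ai$, $B_j:=\E\binom bj$ and $\rho:=A_1+B_k$. Newton's forward difference formula gives
\[
1-\psi(a,b)=\sum_{(i,j)\in I}\gamma_{ij}\binom ai\binom bj,\qquad I:=\{(i,j):i\ge1\text{ or }j\ge k\},
\]
where $\gamma_{ij}$ is the mixed difference of $1-\psi$ of order $(i,j)$ at the origin. We have $|\gamma_{ij}|\le2^{i+j}$ because $\psi\in[0,1]$. The terms outside $I$ vanish because $\psi(0,b)=1$ for $b<k$.

The number $A_i$ is the $i$th elementary symmetric polynomial of the Bernoulli means. Hence $A_{i+l}\le A_iA_l\le A_i\alpha^l/l!$, and likewise for $B_j$. It follows that
\[
\sum_{(i,j)\in I}4^{i+j}A_iB_j\le4A_1e^{4\mu}+4^kB_ke^{4\beta}\le4^ke^{4\mu}\rho .
\]
Since $\mu'\le2M$ and $\rho'\le2\rho$, both this sum and its primed version are at most $K\rho$, where $K:=2\cdot4^ke^{8M}$. For $i+j\le H$, closeness gives $|A_iB_j-A_i'B_j'|\le3\delta A_iB_j$. For $i+j>H$, we have $|\gamma_{ij}|\le2^{-H}4^{i+j}$. By independence,
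\begin{equation}\label{eq:small}
|\E\psi(a,b)-\E\psi(a',b')|\le\bigl(3\delta+2^{1-H}\bigr)K\rho .
\end{equation}
When $b=0$, the function $\psi$ is the same for $k=\infty$ and $k=2$. So \eqref{eq:small} also holds for $k=\infty$, with $\rho:=A_1$ and the constant $K$ of $k=2$.

\paragraph{Step 3: the exposure for bounded means.} Let $k$ be finite, and put $N:=a+b$ and $Y:=a+\binom bk$. Then $\E Y=\rho$ and $Y\le(N+1)^k$. Moreover, $Y>0$ exactly when $a\ge1$ or $b\ge k$. Thus
\[
\varphi(a,b)\ge2^{-k}\,Y\,(N+1)^{-k-1}.
\]
The variable $Y$ is a sum of indicators of events, each of which fixes at most $k$ of the Bernoulli variables to one. Given any such event, $N$ has mean at most $M+k$. Applying Jensen's inequality to each event gives
\[
\E\varphi(a,b)\ge2^{-k}(M+k+1)^{-k-1}\rho .
\]
For $k=\infty$, we have $\varphi(a,b)\ge a4^{-a}$, and the same argument gives $\E\varphi(a,b)\ge4^{-M-1}\rho$.

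In both cases, $\E\varphi(a,b)$ is at least $\rho$ times a positive constant that depends only on $k$ and $M$. Taking $H$ large and $\delta\le\delta_0$ small in \eqref{eq:small} completes the proof.\qed

\subsection{Proof of Lemma~\ref{lem:cover}}\label{app:cover}

\paragraph{The starting game.} It is NP-hard to distinguish 3-colorable 5-regular graphs from 5-regular graphs in which every 3-coloring leaves a fixed positive fraction of the edges monochromatic~\cite{FHKS}. Form a game that labels each edge with one of the six proper colorings of its endpoints, labels each vertex with a color, and checks a random incident pair for consistency. In the first case, the six permutations of a proper coloring pass every check, and they give each edge each label exactly once. In the second case, the value of the game is bounded away from one.

By Raz's theorem~\cite{R}, the value in the second case tends to zero under $\ell$-fold parallel repetition, uniformly over the instances. For any $\gamma>0$, we thus obtain a biregular bipartite graph on $U\cup V$, with constant degrees $\Delta_U,\Delta_V$, constant alphabets $\Sigma_U,\Sigma_V$, and a map $h_{uv}:\Sigma_U\to\Sigma_V$ on each edge. An edge is satisfied if $h_{uv}$ sends the label of $u$ to the label of $v$. With $g:=|\Sigma_U|=6^\ell$, it is NP-hard to distinguish two cases:
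\begin{itemize}
\item there are $g$ labelings that satisfy all edges and give each $u\in U$ each label exactly once;
\item no labeling satisfies more than a $\gamma$ fraction of the edges.
\end{itemize}

\paragraph{Reduction.} Fix an integer $q\ge2$. The elements of $\Omega$ are the tuples $(v,u_1,\dots,u_q,z)$, where $v\in V$, each $u_i$ is a neighbor of $v$, and $z:\Sigma_V\to[q]$. For $u\in U$ and $a\in\Sigma_U$, the set $C_{u,a}$ contains such a tuple if $u_i=u$ and $z(h_{uv}(a))=i$ for some $i$. Every set has size $s:=\Delta_U\Delta_V^{q-1}q^{|\Sigma_V|}$. We have $|\Omega|=|U|s$ and $m=g|U|$, so $ms=g|\Omega|$.

\paragraph{The YES case.} Each of the $g$ labelings selects $|U|$ sets, which we make one color class. These sets cover $\Omega$: if $v$ has label $b$, then the set selected for $u_{z(b)}$ contains the tuple. Since $|\Omega|=|U|s$, they partition $\Omega$.

\paragraph{The NO case.} Fix a coloring. Draw a uniform color and, independently, a uniform element of $\Omega$. Let $Q_u$ be the set of labels $a$ for which $C_{u,a}$ has the drawn color. Then $\E|Q_{u_i}|=1$ for each $i$. For a parameter $\Lambda$, the probability that some $|Q_{u_i}|$ exceeds $\Lambda$ is at most $q/\Lambda$.

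Fix the color and two positions $i\ne i'$. Consider the event that $Q_{u_i}$ and $Q_{u_{i'}}$ both have size at most $\Lambda$ and that their images in $\Sigma_V$ intersect. We claim that it has probability at most $\Lambda^2\gamma$. To see this, label each $u$ by a random member of $Q_u$. Label each $v$ by the image of an independent random member of $Q_{u'}$, for a random neighbor $u'$. Use arbitrary labels where a list is empty. The expected fraction of satisfied edges is at least $\Lambda^{-2}$ times the probability of the event, and it is at most $\gamma$.

Except with probability $q/\Lambda+q^2\Lambda^2\gamma$, the $q$ images are therefore pairwise disjoint. In that case, over the choice of $z$, the drawn color misses the element with probability at least $(1-1/q)^{\sum_i|Q_{u_i}|}$. By Jensen's inequality,
\[
1-\frac{\sum_j|\Omega_j|}{g|\Omega|}\ \ge\ \Bigl(1-\frac1q\Bigr)^q-\frac q\Lambda-q^2\Lambda^2\gamma .
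\]
Choosing $q$, then $\Lambda$, and then $\gamma$ makes the right side at least $1/e-\eta$.\qed

\end{document}
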